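\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[A short proof of the conical density theorem]{A short proof of the upper conical density theorem for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala on the upper conical densities of measures of dimension larger than $m$. It consists of a pigeonhole argument inside one cube and the Borel--Cantelli lemma.
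\end{abstract}

\maketitle

\section{Introduction}

Upper conical density theorems say that a measure of sufficiently large dimension cannot avoid cones at all small scales. For Hausdorff measures, results of this kind go back to Besicovitch and to Marstrand \cite{Mar}. Salli \cite{Sal} treated cones around a fixed plane, and Mattila \cite{Mat} made the estimate uniform over all planes. K\"aenm\"aki and Suomala \cite{KS1,KS2} allowed non-symmetric cones and packing type measures.

For a general measure $\mu$ on $\R^n$, the quantity of interest is
\[
  \mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\alpha)\bigr)/\mu\bigl(B(x,r)\bigr),
\]
the share of a ball's mass that lies in a narrow cone around the $(n-m)$-plane $V$ and outside an almost half-space (see \S\ref{sec:not} for the notation). The main theorem of Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite[Theorem 4.1]{CKRS} bounds this ratio from below, for all $V$ and $\theta$ at once and at arbitrarily small scales around almost every point, provided that $\dimh(\mu)\ge s>m$.

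We know of four proofs. The original one combines a dimension estimate for average homogeneity \cite{JJ}, the Erd\H{o}s--F\"uredi theorem on large angles \cite{EF}, density points, and the abundance of doubling scales. K\"aenm\"aki, Rajala, and Suomala \cite{KRS} keep a similar geometric reduction, and reach packing dimension through their theory of local homogeneity. Sahlsten, Shmerkin, and Suomala \cite{SSS} use local entropy averages and randomly translated grids, and obtain a positive proportion of scales. K\"aenm\"aki, Sahlsten, and Shmerkin \cite{KSS} find the optimal proportion by means of the ergodic theory of the scenery flow.

The proof given here needs none of these tools. Divide a cube into $k^n$ subcubes, and count only those which have substantial mass \emph{and} contain a point with a nearly empty cone. There are $O(k^m)$ of them, because two such points with similar cones cannot lie far apart along their plane: the cone of one would swallow the subcube of the other. Iterating this count shows that the exceptional set is null.

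Several ingredients are borrowed. Discretising the planes and slicing along them is done as in \cite{KS1,KS2}. Comparing points by their height in a fixed direction occurs in the proof of \cite[Theorem 3.1]{CKRS}, and exchanging the roles of two points is familiar from rectifiability criteria such as the one behind \cite{KSS}. The closest earlier work is \cite{KRS}, to which we owe the idea of turning a count of heavy pieces into a dimension bound through moment sums of order less than one. Our contribution is the two-point count in Lemma \ref{lem:count}. It replaces the Erd\H{o}s--F\"uredi theorem, and since it holds in every cube, no density points or doubling scales have to be found.

Section \ref{sec:not} fixes the notation, and Section \ref{sec:main} contains the proof. Section \ref{sec:further}, which is not needed for the main theorem, gives equally short proofs of two related results.

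\section{Notation and preliminaries}\label{sec:not}

Throughout, $n\in\N$, $m\in\{0,\ldots,n-1\}$, and $0<\alpha\le1$. We write $B(x,r)$ for the closed ball, $S^{n-1}$ for the unit sphere, and $G(n,n-m)$ for the set of linear subspaces of $\R^n$ of dimension $n-m$. The cones associated with $V\in G(n,n-m)$ and $\theta\in S^{n-1}$ are
\begin{align*}
  X(x,r,V,\alpha)&=\{y\in B(x,r):\dist(y-x,V)<\alpha|y-x|\},\\
  H(x,\theta,\alpha)&=\{y\in\R^n:(y-x)\cdot\theta>\alpha|y-x|\}.
\end{align*}
The pairs $(\proj_{V^\perp},\theta)$ form a bounded subset of a finite-dimensional normed space. We may therefore fix pairs $(V_1,\theta_1),\ldots,(V_K,\theta_K)$, with $K=K(n,m,\alpha)$, such that every $(V,\theta)$ has an index $i$ for which
\begin{equation}\label{eq:net}
  \dist(z,V)\le\dist(z,V_i)+\tfrac\alpha2|z|
  \quad\text{and}\quad
  z\cdot\theta\le z\cdot\theta_i+\tfrac\alpha2|z|
  \qquad\text{for all }z\in\R^n.
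\end{equation}

Measures are nonzero finite Borel regular outer measures on $\R^n$. (The locally finite case follows by restricting to open balls.) The number $\dimh(\mu)$ is the infimum of the Hausdorff dimensions of Borel sets of positive $\mu$-measure.

Given integers $k\ge3$ and $j\ge0$, let $\QQ_j$ consist of the cubes $k^{-j}(z+[0,1)^n)$, $z\in\Z^n$, and let $Q_j(x)$ be the one containing $x$. The \emph{children} of $Q\in\QQ_j$ are its $k^n$ subcubes in $\QQ_{j+1}$. Put $r_j=2\sqrt n\,k^{-j}=2\diam(Q)$, and let $B_Q$ be the closed ball concentric with $Q$ of radius $3\diam(Q)$. By the triangle inequality,
\begin{equation}\label{eq:nest}
  B_{Q'}\subset B(x,r_j)\subset B_Q
  \qquad\text{whenever $x\in Q\in\QQ_j$ and $Q'$ is a child of $Q$.}
\end{equation}
For each $j$, a point belongs to at most $N=(6\sqrt n+1)^n$ of the balls $B_Q$, $Q\in\QQ_j$. The dimension enters only through the following standard fact.

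\begin{lemma}\label{lem:dim}
If $\dimh(\mu)>t\ge0$, then $\mu$-almost every $x$ satisfies $\mu(B_{Q_j(x)})\le k^{-jt}$ for all large $j$.
\end{lemma}

\begin{proof}
At most $N\mu(\R^n)k^{jt}$ cubes $Q\in\QQ_j$ have $\mu(B_Q)>k^{-jt}$. The sum of $\diam(Q)^u$ over these cubes and over all $j$ is thus finite for every $u>t$. Hence the Borel set of points lying in infinitely many of them has Hausdorff dimension at most $t$, and so it is $\mu$-null.
\end{proof}

\section{Measures of dimension larger than $m$}\label{sec:main}

We now prove \cite[Theorem 4.1]{CKRS}.

\begin{theorem}\label{thm:main}
For each $s>m$ there is $c_0=c_0(n,m,s,\alpha)>0$ with the following property. If $\mu$ is a measure on $\R^n$ and $\dimh(\mu)\ge s$, then $\mu$-almost every $x$ satisfies
\[
  \limsup_{r\downarrow0}\inf_{\substack{\theta\in S^{n-1}\\ V\in G(n,n-m)}}
  \frac{\mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\alpha)\bigr)}{\mu\bigl(B(x,r)\bigr)}>c_0.
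\]
\end{theorem}

Given $\mu$ and $c>0$, call a point $x$ \emph{$c$-thin at scale $r$} if
\begin{equation}\label{eq:thin}
  \mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\alpha)\bigr)\le c\mu\bigl(B(x,r)\bigr)
\end{equation}
for some $V\in G(n,n-m)$ and $\theta\in S^{n-1}$. All of the geometry is in the next lemma. Note that its constant does not depend on $k$ or $c$.

\begin{lemma}\label{lem:count}
There is $A=A(n,m,\alpha)$ such that, for any measure $\mu$ and any $c>0$, each $Q\in\QQ_j$ has at most $Ak^m$ children $Q'$ which contain a point that is $c$-thin at scale $r_j$ and satisfy $\mu(B_{Q'})>c\mu(B_Q)$.
\end{lemma}

\begin{proof}
Rescale so that the children have diameter $1$ and $Q$ has diameter $k$. For each $i\in\{1,\ldots,K\}$, the projection of $Q$ to $V_i^\perp$ lies in an $m$-dimensional cube of side $k$, which splits into $(nk)^m$ pieces of diameter at most $1$. Their preimages partition $Q$ into at most $(nk)^m$ \emph{slices}, and $\dist(x-x',V_i)\le1$ whenever $x$ and $x'$ lie in the same slice.

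In each child to be counted, mark a thin point $x$ and choose a pair $(V,\theta)$ satisfying \eqref{eq:thin}. Label the child with an index $i$ satisfying \eqref{eq:net} for this pair, together with the slice of the $i$th partition that contains $x$. There are at most $K(nk)^m$ labels.

We claim that if $Q_1$ and $Q_2$ have the same label, then their marked points satisfy $|x_2-x_1|\le14/\alpha$. Suppose not. Let $i$ be the common index. By symmetry we may assume that $(x_2-x_1)\cdot\theta_i\le0$. Take any $y\in B_{Q_2}$ and put $z=y-x_1$. Since $|y-x_2|\le4$, we have
\[
  \dist(z,V_i)\le5,\qquad z\cdot\theta_i\le4,\qquad |z|>14/\alpha-4\ge10/\alpha.
\]
Let $(V,\theta)$ be the pair chosen for $x_1$. By \eqref{eq:net}, both $\dist(z,V)$ and $z\cdot\theta$ are at most $5+\frac\alpha2|z|<\alpha|z|$. Together with \eqref{eq:nest}, this shows that
\[
  B_{Q_2}\subset X(x_1,r_j,V,\alpha)\setminus H(x_1,\theta,\alpha).
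\]
Hence $\mu(B_{Q_2})\le c\mu(B(x_1,r_j))\le c\mu(B_Q)$ by \eqref{eq:thin} and \eqref{eq:nest}. This contradicts the choice of $Q_2$ and proves the claim.

The children have side $1/\sqrt n$, so by the claim at most $(14\sqrt n/\alpha+2)^n$ of them share a label. Thus $A=Kn^m(14\sqrt n/\alpha+2)^n$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=(m+s)/2$. Choose $0<\eps<1$ so that $\gamma:=(1-\eps)t>m$, and then $k\ge3$ so that $Ak^m+1\le k^\gamma/2$. Put $c=k^{-n/\eps}$. These numbers depend only on $n$, $m$, $s$, and $\alpha$.

Fix $l\ge0$ and $R\in\QQ_l$, and let $F$ be the set of points of $R$ that are $c$-thin at scale $r_j$ for every $j\ge l$. It suffices to prove that $\mu(F)=0$. Indeed, there are only countably many such sets, and at a point outside all of them the upper limit in the theorem is at least $c$, so we may take $c_0=c/2$.

For $j\ge l$, let $\FF_j$ be the finite family of cubes in $\QQ_j$ that meet $F$, and set
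\[
  S_j=\sum_{Q\in\FF_j}\mu(B_Q)^\eps.
\]
Every $Q'\in\FF_{j+1}$ is a child of some $Q\in\FF_j$ and contains a point that is $c$-thin at scale $r_j$. For a given $Q$, Lemma \ref{lem:count} shows that all but at most $Ak^m$ of these children satisfy $\mu(B_{Q'})\le c\mu(B_Q)$. The remaining ones satisfy $\mu(B_{Q'})\le\mu(B_Q)$ by \eqref{eq:nest}. Therefore
\[
  S_{j+1}\le(Ak^m+k^nc^\eps)S_j=(Ak^m+1)S_j\le\tfrac12k^\gamma S_j,
\]
and so $\sum_{j\ge l}k^{-j\gamma}S_j<\infty$.

Let $U_j$ be the union of the cubes $Q\in\FF_j$ with $\mu(B_Q)\le k^{-jt}$. Each such cube satisfies $\mu(Q)\le\mu(B_Q)^{1-\eps}\mu(B_Q)^\eps\le k^{-j\gamma}\mu(B_Q)^\eps$, whence $\mu(U_j)\le k^{-j\gamma}S_j$. By the Borel--Cantelli lemma, $\mu$-almost no point lies in infinitely many of the sets $U_j$. By Lemma \ref{lem:dim}, $\mu$-almost every point of $F$ does. Hence $\mu(F)=0$.
\end{proof}

\begin{remark}
(1) The proof uses the inequality of Lemma \ref{lem:dim} only for infinitely many $j$. This weaker property already holds when every Borel set of positive measure has packing dimension at least $s$. Indeed, the points at which the inequality fails for all $j\ge l$ form a Borel set of upper box dimension at most $t$, by the count in that lemma. So the same proof gives the packing dimension version of the theorem, due to \cite{KRS}.

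(2) The constant is polynomial in $\alpha$. We may assume that $s\le n$. A volume estimate allows $K\le(5/\alpha)^{n^2+n}$, and we may take $\eps=(s-m)/(4t)$ and $k=\lceil(4A)^{4/(s-m)}\rceil+2$. This gives $c_0\ge(\alpha/2)^{C/(s-m)^2}$ with $C=C(n)$.
\end{remark}

\section{Further results}\label{sec:further}

Giving weights to the cubes in the previous proof shows how often the good scales occur. A positive lower frequency was first obtained in \cite{SSS}. The threshold $(s-m)/(n-m)$ below was found, and shown to be optimal, in \cite{KSS}. That paper also treats the endpoint, which we do not.

\begin{theorem}
Let $m<s\le n$ and $0<p<(s-m)/(n-m)$. There is $c=c(n,m,s,\alpha,p)>0$ such that if $\dimh(\mu)\ge s$, then $\mu$-almost every $x$ satisfies
\[
  \liminf_{l\to\infty}\tfrac1l\#\bigl\{j\in\{1,\ldots,l\}: x\text{ is not $c$-thin at scale }2^{-j}\bigr\}\ge p.
\]
\end{theorem}

\begin{proof}
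Put $\beta=m+p(n-m)$ and choose $t<s$ and $0<\eps<1$ with $\gamma:=(1-\eps)t>\beta$. Take $k=2^a\ge4$ with $A+2\le k^{\gamma-\beta}/2$, and let $c=k^{-n/\eps}$. Fix $R\in\QQ_0$ and set $w(R)=1$. For a child $Q'$ of a cube $Q\in\QQ_j$ in $R$, let $w(Q')=k^{-m}w(Q)$ if $Q'$ contains a point that is $c$-thin at scale $r_j$, and let $w(Q')=k^{-n}w(Q)$ otherwise. Summing over the children of $Q$, we get from Lemma \ref{lem:count} and \eqref{eq:nest} that
\[
  \sum_{Q'}w(Q')\mu(B_{Q'})^\eps\le(A+k^{n-m}c^\eps+1)\,w(Q)\mu(B_Q)^\eps\le(A+2)\,w(Q)\mu(B_Q)^\eps.
\]
By iteration, the cubes $Q\in\QQ_l$ in $R$ with $w(Q)\ge k^{-l\beta}$ and $\mu(B_Q)\le k^{-lt}$ have total measure at most
\[
  k^{l(\beta-\gamma)}(A+2)^l\mu(B_R)^\eps\le2^{-l}\mu(B_R)^\eps.
\]
The Borel--Cantelli lemma and Lemma \ref{lem:dim} now give $w(Q_l(x))<k^{-l\beta}$ for $\mu$-almost every $x\in R$ and all large $l$. The factor $k^{-n}$ must then have been used more than $pl$ times, so $x$ is not $c$-thin at more than $pl$ of the scales $r_0,\ldots,r_{l-1}$.

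Finally, apply this to the images of $\mu$ under $x\mapsto2^{i+1}\sqrt n\,x$ for $i=0,\ldots,a-1$. We obtain lower frequency at least $p$ along each of the sequences $(2^{-i-aj})_{j\ge0}$, and these sequences partition the dyadic scales.
\end{proof}

We close with \cite[Theorem 3.1]{CKRS}, which has no assumption on the dimension. We keep the extremal point idea of the original proof, but summing over cubes again removes the need for density points and doubling scales.

\begin{theorem}
There is $c_0=c_0(n,\alpha)>0$ such that, for any measure $\mu$ on $\R^n$, $\mu$-almost every $x$ satisfies
\[
  \limsup_{r\downarrow0}\inf_{\theta\in S^{n-1}}\frac{\mu\bigl(B(x,r)\setminus H(x,\theta,\alpha)\bigr)}{\mu\bigl(B(x,r)\bigr)}>c_0.
\]
\end{theorem}

\begin{proof}
Take $m=0$, $k=3$, and $c=1/(2KN)$. Define
\[
  D_{i,j}=\{z\in B(0,r_j):z\cdot\theta_i\le0\},\qquad
  E_{i,j}=\bigl\{x:\mu(x+D_{i,j})\le c\mu\bigl(B(x,r_j)\bigr)\bigr\}.
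\]
The sets $E_{i,j}$ are Borel, as both measures in their definition are upper semicontinuous in $x$. By \eqref{eq:net}, each set $B(x,r_j)\setminus H(x,\theta,\alpha)$ contains $x+D_{i,j}$ for some $i$. The theorem therefore follows, with $c_0=c/2$, once we show that for each $l$, every compact set $F\subset\bigcap_{j\ge l}\bigcup_iE_{i,j}$ is null.

Let $Q\in\QQ_j$. If $E\subset E_{i,j}\cap Q$ is compact and $x\in E$ maximises $x\cdot\theta_i$, then $E\subset x+D_{i,j}$, so $\mu(E)\le c\mu(B_Q)$ by \eqref{eq:nest}. By inner regularity, $\mu(E_{i,j}\cap Q)\le c\mu(B_Q)$. Summing over $i$ and over the cubes $Q\in\QQ_j$ that meet $F$ gives
\[
  \mu(F)\le cKN\mu\bigl(\{y:\dist(y,F)\le2r_j\}\bigr)\qquad\text{for all }j\ge l.
\]
The right-hand side tends to $\mu(F)/2$ as $j\to\infty$, so $\mu(F)=0$.
\end{proof}

\end{document}
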